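\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Group algebras and restricted enveloping algebras]
{When is a modular group algebra a restricted enveloping algebra?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a field of odd characteristic $p$. We prove that the group
algebra over $\F$ of a non-abelian finite $p$-group is never isomorphic to
a restricted enveloping algebra. More generally, it is not the underlying
algebra of any connected Hopf algebra, cocommutative or not. It also has no
positive grading, whatever degrees are given to its generators. The dihedral
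groups show that each of these statements fails in characteristic~2.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Group algebras of finite $p$-groups and restricted enveloping algebras of
$p$-nilpotent restricted Lie algebras are the two basic families of
finite-dimensional local Hopf algebras in characteristic $p$. We ask which
associative algebras belong to both families. For odd $p$ the following
theorem gives a complete answer. It also decides which of these group
algebras can be positively graded.

\begin{theorem}\label{main}
Let $\F$ be a field of odd characteristic $p$ and let $G$ be a finite
$p$-group. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ is abelian.
\item[(ii)] $\F G$ is isomorphic, as an algebra, to the restricted
enveloping algebra of a restricted Lie algebra.
\item[(iii)] $\F G$ is isomorphic, as an algebra, to a connected Hopf
algebra.
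\item[(iv)] $\F G$ has a positive grading.
\end{itemize}
\end{theorem}

The terms are defined in Section~\ref{prelim}. Theorem~\ref{main} is obtained
by combining Theorems~\ref{3main} and~\ref{4main}, and the examples in
Section~\ref{char2} show that $p=2$ has to be excluded. Condition~(iii) covers
the distribution algebras of all infinitesimal group schemes, of any height.
So in odd characteristic the distribution algebra of a non-commutative
Frobenius kernel is never the group algebra of a finite group.

The question is prompted by a theorem of Quillen~\cite{Q}, which builds on
work of Jennings~\cite{J}: the graded algebra associated with the radical
filtration of $\F G$ is a restricted enveloping algebra. Thus $\F G$ always
degenerates to an algebra that satisfies (ii), (iii) and (iv). This link is
used, for example, by Bovdi, Grishkov and Siciliano~\cite{BGS} in the study
of filtered multiplicative bases. The existence of gradings on modular group
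algebras was studied by Rouquier~\cite{R} and by Bogdanic~\cite{Bo}.

Each of the two families also has its own isomorphism problem; see~\cite{M}
and~\cite{U}. For restricted enveloping algebras, counterexamples were
recently given by Garc\'ia-Mart\'inez~\cite{GM}. For group algebras,
Garc\'ia-Lucas, Margolis and del R\'io~\cite{GMR} found counterexamples with
$p=2$. The case of odd $p$ is open; see~\cite{T} for recent progress. We do
not settle that problem. Theorem~\ref{main} shows that, for odd $p$, no
non-commutative restricted enveloping algebra can serve as a counterexample
to it.

The proof treats two cases, according to whether $G$ has a non-central
element of order $p$. If it has one, we find a derivation $D\neq0$ of the
largest commutative quotient of $\F G$ which satisfies $D^p=D$ and commutes
with every derivation coming from $\F G$. Neither a connected coproduct nor a
positive grading is compatible with $D$. If all elements of order $p$ are
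central, we show that the non-central class sums lie in the square of the
ideal determined by these elements. A connected coproduct would produce a
combination of such class sums over which $\F G$ is free, and we rule this out
using rank varieties. A positive grading is ruled out by a trace argument.
In characteristic~2 we give examples only, and the classification of the
$2$-groups that satisfy (ii), (iii) or (iv) is left open.

\section{Preliminaries}\label{prelim}

Here we fix notation and collect the facts that will be needed about Hopf
algebras, group algebras and $p$-groups. All algebras and modules are
finite-dimensional, and $\F$ has characteristic $p$. For elements of an
algebra $A$ we write $[a,b]=ab-ba$, and $[A,A]$ is the linear span of these
elements. For elements of a group we write $g^h=h^{-1}gh$ and
$(g,h)=g^{-1}g^h$.

A {\em positive grading} of $A$ is a decomposition $A=\bigoplus_{i\geq0}A_i$
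with $A_iA_j\subseteq A_{i+j}$ and $A_0=\F$. We do not require that $A_1$
generate $A$. The radical of $A$ is then $\bigoplus_{i>0}A_i$.

A Hopf algebra $A$, with coproduct $\Delta$ and counit $\e$, is
{\em connected} if its coradical is $\F$. Its coradical filtration
$\F=F_0\subseteq F_1\subseteq\cdots$ exhausts $A$, and
\begin{equation}\label{corad}
\Delta(a)-a\otimes1-1\otimes a\in F_{n-1}\otimes F_{n-1}
\quad\mbox{for } a\in F_n\cap\ker\e,\ n\geq1;
\end{equation}
see~\cite[Lemma~5.3.2]{Mo}. An element $a$ is {\em primitive} if
$\Delta(a)=a\otimes1+1\otimes a$. By the Nichols--Zoeller theorem~\cite{NZ}, a
finite-dimensional Hopf algebra is free over each of its Hopf subalgebras.

The restricted enveloping algebra $u(L)$ of a restricted Lie algebra $L$ is a
connected Hopf algebra of dimension $p^{\dim L}$. Hence (ii) implies (iii) in
Theorem~\ref{main}. The group algebra of an abelian $p$-group is a tensor
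product of algebras $\F[t]/(t^{p^n})$. Each of these is positively graded, and
is the restricted enveloping algebra of the span of
$t,t^p,\ldots,t^{p^{n-1}}$. Hence (i) implies (ii) and (iv). It remains to show
that (iii) and (iv) each imply (i). Both conditions are preserved by field
extensions, so {\em we assume until the end of Section~\ref{central} that $\F$
is algebraically closed and that $p$ is odd.}

Let $G$ be a finite $p$-group and set $A=\F G$. The algebra $A$ is local, so
the augmentation $\e$ is its only homomorphism to $\F$. In particular $\e$ is
the counit of every Hopf algebra structure on $A$. For a normal subgroup $N$
of $G$, let $I(G,N)$ be the kernel of $\F G\to\F[G/N]$. The ideal generated by
$[A,A]$ is $I(G,G')$. The following description of the center is well known;
see~\cite{S}.

\begin{lemma}\label{center}
Let $\CC$ be the span of the sums of the non-central conjugacy classes of $G$.
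Then $Z(A)=\F Z(G)\oplus\CC$ and $\CC=Z(A)\cap[A,A]$. In particular $\CC$ is
an ideal of $Z(A)$.
\end{lemma}
\begin{proof}
The class sums form a basis of $Z(A)$. An element lies in $[A,A]$ if and only
if its coefficients sum to zero on every conjugacy class, and the size of a
non-central class is divisible by $p$. Finally, $[A,A]$ is a $Z(A)$-module.
\end{proof}

We call $G$ {\em $p$-central} if all its elements of order $p$ are central. In
that case these elements, together with the identity, form a subgroup
$\Omega_1(G)$. We use the following theorem of Alperin~\cite{A}, valid for odd
$p$; see also~\cite[Satz~III.12.1]{H}. If $E$ is maximal among the elementary
abelian normal subgroups of $G$, then every element of order $p$ in $C_G(E)$
lies in $E$. In particular, $G$ is $p$-central if all its elementary abelian
normal subgroups are central. The next lemma records two known consequences.
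We write $Z_2(G)$ for the second center of $G$.

\begin{lemma}\label{pcentral}
If $G$ is not $p$-central, then $Z_2(G)\setminus Z(G)$ contains an element of
order $p$. If $G$ is $p$-central, then so is $G/\Omega_1(G)$.
\end{lemma}
\begin{proof}
If $G$ is not $p$-central, it has a non-central elementary abelian normal
subgroup. The image of this subgroup in $G/Z(G)$ meets the center of $G/Z(G)$
non-trivially, which proves the first assertion.

Now let $G$ be $p$-central, set $E=\Omega_1(G)$, and let $N/E$ be an elementary
abelian normal subgroup of $G/E$. Then $N'\leq E$, and as $p$ is odd the
$p$-th power map is a homomorphism from $N$ to $E$. For $x\in N$ and $g\in G$
we obtain $(x,g)^p=x^{-p}(x^p)^g=1$, so that $(x,g)\in E$. Thus $N/E$ is
central in $G/E$, and $G/E$ is $p$-central.
\end{proof}

Finally, we need Carlson's theory of rank varieties~\cite{C}, together with
Dade's lemma; see~\cite[Section~5.8]{Be}. Let $E$ be an elementary abelian
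$p$-group with basis $e_1,\ldots,e_r$, and let $U$ be the span of the elements
$e_i-1$ in $\F E$. The {\em rank variety} of an $\F E$-module $M$ consists of
$0$ and of those $u\in U$ for which $M$ is not free over $\F[u]$.

\begin{theorem}[Carlson, Dade]\label{rank}
If $M$ has a projective resolution whose terms have bounded dimension, then its
rank variety is either $\{0\}$ or a finite union of lines. If a subspace of $U$
meets the rank variety of $M$ only in $0$, then $M$ is free over the subalgebra
generated by that subspace.
\end{theorem}

\section{Groups with a non-central element of order $p$}\label{noncentral}

This section deals with the groups that are not $p$-central. For them we prove
the following.

\begin{theorem}\label{3main}
If $G$ is not $p$-central, then $\F G$ has no connected Hopf algebra structure
and no positive grading.
\end{theorem}

Using Lemma~\ref{pcentral}, fix an element $x\in Z_2(G)\setminus Z(G)$ of order
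$p$. The map $g\mapsto(g,x)$ is a non-trivial homomorphism from $G$ to $Z(G)$,
and its kernel is $C=C_G(x)$. Choose a non-zero homomorphism
$\chi:G\to\F_p$ that vanishes on $C$.

Set $A=\F G$ and $B=A/I(G,G')=\F[G/G']$, and use bars for images in $B$. Every
derivation $\delta$ of $A$ preserves the ideal generated by $[A,A]$, and so it
induces a derivation $\bar\delta$ of $B$. Let $\mathfrak d$ be the Lie algebra
of all these $\bar\delta$. The rule $g\mapsto\chi(g)g$ defines a derivation of
$A$, and we let $D\in\mathfrak d$ be the induced derivation. Note that $D^p=D$.

\begin{lemma}\label{Dcentral}
The derivation $D$ lies in the center of $\mathfrak d$.
\end{lemma}
\begin{proof}
Let $\delta\in\Der(A)$. We split $\delta$ along the conjugacy classes of $G$, as
in the centralizer decomposition of Hochschild cohomology~\cite{SW}. Write
$$
\delta(g)=\sum_{b\in G}f(b,g)\,bg,\qquad f(b,g)\in\F.
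$$
The Leibniz rule says that
\begin{equation}\label{cocycle}
f(b,gh)=f(b,g)+f(b^g,h)\quad\mbox{for all }b,g,h\in G.
\end{equation}
For a conjugacy class $K$, set $f_K(g)=\sum_{b\in K}f(b,g)$, and let $\bar b_K$
be the common image in $B$ of the elements of $K$. Then
$$
\bar\delta(\bar g)=\sum_K f_K(g)\,\bar b_K\,\bar g .
$$
As $\chi$ vanishes on $C$, the lemma will follow once we show that $f_K=0$ for
every class $K$ outside $C$.

Fix such a class $K$ and an element $g\in G$. The commutator $z=(b,x)$ is the
same for all $b\in K$, and it is a central element of order $p$. Since
$b^x=bz$, the class $K$ is a union of cosets of $\langle z\rangle$.
Equation~\eqref{cocycle} gives
$$
\sum_{i=0}^{p-1}f(bz^i,x)=f(b,x^p)=f(b,1)=0.
$$
Hence there is a function $\varphi:K\to\F$ such that
\begin{equation}\label{phi}
f(b,x)=\varphi(bz)-\varphi(b)\quad\mbox{for all }b\in K.
\end{equation}

Set $w=(g,x)$, a central element. Applying~\eqref{cocycle} to both sides of
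$hw=wh$, we find that $f(b^h,w)=f(b,w)$ for all $h\in G$. So $f(b,w)$ takes a
constant value $\lambda$ on $K$. Applying~\eqref{cocycle} to both sides of
$gx=xgw$ now gives
\begin{equation}\label{square}
f(b,g)+f(b^g,x)=f(b,x)+f(bz,g)+\lambda .
\end{equation}
Define $\psi(b)=f(b,g)-\varphi(b^g)+\varphi(b)$ for $b\in K$.
By~\eqref{phi} and~\eqref{square}, we have $\psi(bz)=\psi(b)-\lambda$. As $p$
is odd, it follows that
$$
\sum_{i=0}^{p-1}\psi(bz^i)=p\,\psi(b)-\binom p2\lambda=0.
$$
Conjugation by $g$ permutes $K$, and so $f_K(g)=\sum_{b\in K}\psi(b)=0$.
\end{proof}

\begin{lemma}\label{3hopf}
The algebra $A$ has no connected Hopf algebra structure.
\end{lemma}
\begin{proof}
Suppose that $\Delta$ is the coproduct of such a structure. Extend each
$\theta\in\Hom(G,\F)$ linearly to $A$. Then $\theta(1)=0$ and
$\theta(ab)=\theta(a)\e(b)+\e(a)\theta(b)$. Therefore
$$
\partial_\theta=(\mathrm{id}\otimes\theta)\circ\Delta
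$$
is a derivation of $A$ with $\e\circ\partial_\theta=\theta$.

We claim that the $\bar\partial_\theta$ generate $\Der(B)$ as a $B$-module.
Sending a derivation $d$ to the map $\bar g\mapsto\bar g^{-1}d(\bar g)$
identifies $\Der(B)$ with the free $B$-module $\Hom(G/G',B)$. Modulo the
radical of $B$ this module is $\Hom(G,\F)$, and the image of
$\bar\partial_\theta$ is $\theta$. The claim follows from Nakayama's lemma.

By~\eqref{corad}, each $\partial_\theta$ maps $F_n$ into $F_{n-1}$ and kills
$F_0$. So all sufficiently long products of these derivations vanish. The
space $\{b\in B\mid D(b)=b\}$ is non-zero, and by Lemma~\ref{Dcentral} it is
invariant under every $\bar\partial_\theta$. It therefore contains an element
$b\neq0$ that is killed by every $\bar\partial_\theta$. The claim now gives
$b=D(b)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{3graded}
The algebra $A$ has no positive grading.
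\end{lemma}
\begin{proof}
A positive grading of $A$ induces one of $B$. The homogeneous components of a
derivation are derivations, so $\mathfrak d$ is a $\mathbb Z$-graded Lie
algebra and its center is graded. Write $D=\sum_jD_j$, where $D_j$ has degree
$j$. By Lemma~\ref{Dcentral} the $D_j$ commute with each other, and hence
$$
\sum_jD_j=D=D^p=\sum_jD_j^p.
$$
Thus $D_j=0$ if $p\nmid j$, and $D_{pj}=D_j^p$ for all $j$. It follows that
$D=D_0$, so $D$ preserves the radical of $B$. However, if $\chi(g)\neq0$, then
$D(\bar g-1)=\chi(g)\bar g$ is a unit. This is a contradiction.
\end{proof}

Lemmas~\ref{3hopf} and~\ref{3graded} together give Theorem~\ref{3main}.

\section{$p$-central groups}\label{central}

The remaining groups are covered by the next theorem.

\begin{theorem}\label{4main}
Let $G$ be $p$-central. If $\F G$ has a connected Hopf algebra structure or a
positive grading, then $G$ is abelian.
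\end{theorem}

In this section $G$ is $p$-central, and we set
$$
A=\F G,\qquad Z=Z(G),\qquad E=\Omega_1(G),\qquad J=I(G,E).
$$
Both halves of the theorem rest on the following property of class sums.

\begin{lemma}\label{classes}
Every non-central $g\in G$ is conjugate to $gz$ for some $z\in E\setminus\{1\}$.
Consequently $\CC\subseteq J^2$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. If $gE$ is central in $G/E$, the first assertion is
clear. Otherwise we apply the induction hypothesis to $G/E$, which is
$p$-central by Lemma~\ref{pcentral}. We obtain $h\in G$ with $g^h=gc$, where
$cE$ is a central element of order $p$ in $G/E$. Write $c^h=ce$ with $e\in E$.
By induction on $i$,
$$
g^{h^i}=g\,c^i\,e^{\binom i2}.
$$
As $p$ is odd, $g^{h^p}=gc^p$. Here $c^p\in E$, and $c^p\neq1$ because
$c\notin E$. This proves the first assertion.

The class of $g$ is therefore a union of cosets of $\langle z\rangle$. Its sum
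is a multiple of $1+z+\cdots+z^{p-1}=(z-1)^{p-1}$, which lies in $J^2$.
\end{proof}

\subsection{Connected coproducts}

We first produce a central commutator over which $A$ is free. The construction
starts from the familiar observation that a commutator of least filtration in
a connected Hopf algebra is primitive; compare~\cite{MM}.

\begin{lemma}\label{primitive}
Suppose that $G$ is non-abelian and that $A$ has a connected Hopf algebra
structure. Then there is $t\in\CC$ such that $t^p=0\neq t^{p-1}$ and $A$ is
free over $\F[t]$.
\end{lemma}
\begin{proof}
Let $a\in\ker\e$ be a non-central element such that
\begin{equation}\label{almost}
\Delta(a)-a\otimes1-1\otimes a\in Z(A)\otimes Z(A).
\end{equation}
By~\eqref{corad}, such an element can be found in the first term of the
coradical filtration that is not central. Let $n$ be least with
$[a,F_n]\neq0$, and choose $b\in F_n\cap\ker\e$ with $[a,b]\neq0$. The element
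$a\otimes1+1\otimes a$ commutes with $F_{n-1}\otimes F_{n-1}$.
Hence~\eqref{corad} and~\eqref{almost} give
$$
\Delta([a,b])=[\Delta(a),\Delta(b)]=[a,b]\otimes1+1\otimes[a,b].
$$
If $[a,b]$ is not central, then it satisfies~\eqref{almost}, and we repeat the
argument with $[a,b]$ in place of $a$. After $m$ steps we have a non-zero
element of $(\ker\e)^{m+1}$, so the process stops. It ends with a non-zero
primitive element of $Z(A)\cap[A,A]=\CC$.

This element is nilpotent. Its iterated $p$-th powers are primitive, and they
lie in $\CC$ by Lemma~\ref{center}. Let $t$ be the last one that is not zero,
so that $t^p=0$. If $i$ is least with $t^i=0$, then $1,t,\ldots,t^{i-1}$ are
linearly independent and
$$
0=\Delta(t^i)=\sum_{j=1}^{i-1}\binom ij\,t^j\otimes t^{i-j}.
$$
This forces $i=p$. Finally, $\F[t]$ is a Hopf subalgebra, so $A$ is free over
it by the Nichols--Zoeller theorem.
\end{proof}

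\begin{lemma}\label{4hopf}
If $A$ has a connected Hopf algebra structure, then $G$ is abelian.
\end{lemma}
\begin{proof}
Suppose not, let $t$ be as in Lemma~\ref{primitive}, and set $M=A/tA$. The
sequence
$$
\cdots\xrightarrow{\ t\ }A\xrightarrow{\ t^{p-1}\ }A\xrightarrow{\ t\ }A
\longrightarrow M\longrightarrow0
$$
is a free resolution of $M$ over $\F E$ with terms of constant dimension. By
Theorem~\ref{rank}, the rank variety of $M$ is contained in finitely many
lines. As $\F$ is infinite, $U$ has a basis $u_1,\ldots,u_r$ such that the span
of $u_2,\ldots,u_r$ meets the rank variety only in $0$. Then $M$ is free over
$S=\F[u_2,\ldots,u_r]$, where $S=\F$ if $r=1$.

Each quotient $t^iA/t^{i+1}A$ with $0\leq i<p$ is isomorphic to $M$. So
$A/t^{p-1}A$ is free over $S$, and $t^{p-1}A$ is a non-zero direct summand of
the $S$-module $A$. It follows that $t^{p-1}$ has non-zero image in
$$
R=A/(u_2A+\cdots+u_rA).
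$$
On the other hand, the $u_i$ generate the ideal $J$, and $t\in J^2$ by
Lemma~\ref{classes}. Hence the image of $t^{p-1}$ lies in $u_1^{2(p-1)}R$. This
is zero, since $u_1^p=0$, and we have a contradiction.
\end{proof}

\subsection{Positive gradings}

To use a grading we have to describe certain ideals without reference to the
basis $G$. Set
$$
Y=\{y\in Z(A)\mid y^p=0\}\quad\mbox{and}\quad\mathfrak m=I(G,Z).
$$

\begin{lemma}\label{canonical}
We have $I(Z,E)\subseteq Y\subseteq I(Z,E)+J^2$. The ideal $J$ is generated by
$Y$, and $\mathfrak m$ is generated by $Z(A)\cap\ker\e$. For every positive
grading of $A$, the subspaces $Y$, $J$ and $\mathfrak m$ are graded.
\end{lemma}
\begin{proof}
An element of $\F Z$ has zero $p$-th power if and only if its coefficients sum
to zero on each coset of $E$, that is, if and only if it lies in $I(Z,E)$. Let
$y\in Y$ and write $y=y_0+c$ with $y_0\in\F Z$ and $c\in\CC$. Then
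$y_0^p+c^p=0$, and Lemma~\ref{center} gives $y_0^p=0$. The first two
assertions now follow from the inclusions
$\CC\subseteq J^2\subseteq\mathfrak m$.

The center of a graded algebra is graded. If $y=\sum y_i$ is the homogeneous
decomposition of a central element, then $y^p=\sum y_i^p$, and these summands
lie in distinct degrees. So $Y$ is graded, and hence so is $J$. The same holds
for $Z(A)\cap\ker\e$ and $\mathfrak m$.
\end{proof}

\begin{lemma}\label{4graded}
If $A$ has a positive grading, then $G$ is abelian.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample of least order. The group $G/E$ is $p$-central,
and $\F[G/E]=A/J$ is positively graded by Lemma~\ref{canonical}. Hence $G/E$ is
abelian, and $[A,A]\subseteq J$.

The algebra $P=A/\mathfrak m=\F[G/Z]$ is positively graded, and
$N=J/\mathfrak mJ$ is a graded $P$-module. Let $V$ be the image of $Y$ in $N$.
By Lemma~\ref{canonical}, $V$ is a graded subspace, spanned by the images of
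the elements $e-1$ with $e\in E$. As $A$ is free over its central subalgebra
$\F E$, we have $J/J^2\cong E\otimes_{\F_p}\F[G/E]$, where $e\otimes gE$
corresponds to $(e-1)g$. Reducing modulo $\mathfrak m$, we see that
$V\cong E\otimes_{\F_p}\F$ and that multiplication is an isomorphism of graded
spaces
$$
V\otimes P\longrightarrow N.
$$
For a linear form $\ell$ on $V$ and $a,b\in A$, let $\{a,b\}_\ell\in P$ be the
result of applying $\ell\otimes\mathrm{id}$ to the image of $[a,b]$ in $N$. For
$g,h\in G$ we have $[g,h]=((g,h)-1)hg$, and so
\begin{equation}\label{bracket}
\{g,h\}_\ell=\ell\bigl((g,h)-1\bigr)\cdot hgZ.
\end{equation}
Let $\tau:P\to\F$ take the coefficient of the identity of $G/Z$. If $hg\in Z$,
then $g$ and $h$ commute. Therefore~\eqref{bracket} shows that
\begin{equation}\label{trace}
\tau(\{a,b\}_\ell)=0\quad\mbox{for all }a,b\in A.
\end{equation}

Now choose $g,h\in G$ that do not commute. The image of $(g,h)-1$ in $V$ is not
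zero, so there is a homogeneous linear form $\ell$ that does not vanish on it.
By~\eqref{bracket}, $\e(\{g,h\}_\ell)\neq0$. By bilinearity there are
homogeneous elements $a,b\in A$ with $\e(\{a,b\}_\ell)\neq0$. The element
$\{a,b\}_\ell$ is then homogeneous and lies outside the radical of $P$. As the
grading of $P$ is positive, it is a non-zero scalar. This
contradicts~\eqref{trace}.
\end{proof}

Theorem~\ref{4main} follows from Lemmas~\ref{4hopf} and~\ref{4graded}. Together
with Theorem~\ref{3main} and the reductions in Section~\ref{prelim}, it
completes the proof of Theorem~\ref{main}.

\section{Fields of characteristic 2}\label{char2}

We finish by recalling the well-known presentation of the dihedral group
algebras. It shows that for $p=2$ conditions (ii)--(iv) of Theorem~\ref{main}
do not even bound the nilpotency class of $G$.

Let $\F$ be a field of characteristic~2, let $n\geq3$, and let $G$ be the
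dihedral group of order $2^n$, generated by involutions $s$ and $t$. Consider
the restricted Lie algebra
$$
L=\bigl\langle x,y,z_0,\ldots,z_{n-3}\ \big|\ [x,y]=z_0,\
z_i^{[2]}=z_{i+1}\ (0\leq i<n-3)\bigr\rangle ,
$$
where the listed elements form a basis and all their other brackets and squares
are zero. Assigning degree $1$ to $x$ and $y$, and degree $2^{i+1}$ to $z_i$,
defines a positive grading of $u(L)$.

\begin{lemma}
The algebras $\F G$ and $u(L)$ are isomorphic.
\end{lemma}
\begin{proof}
Set $r=st$, an element of order $2^{n-1}$. In $\F G$ we have
$(s+1)^2=(t+1)^2=0$, and $[s+1,t+1]=r+r^{-1}$ is central. Moreover
$(r+r^{-1})^{2^i}=r^{2^i}+r^{-2^i}$, which vanishes for $i=n-2$. So
$$
x\mapsto s+1,\qquad y\mapsto t+1,\qquad z_i\mapsto r^{2^i}+r^{-2^i}
$$
defines an algebra homomorphism $u(L)\to\F G$. It is onto, and both algebras
have dimension $2^n$.
\end{proof}

\end{document}
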